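# Integrable deformations of induced surfaces beyond dimension four and conformal invariance of their higher integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generic space-like and time-like surfaces in $\mathbb R^{5,1}$ and $\mathbb R^{3,3}$ are represented by solutions of a $2\times2$ matrix Dirac system. An infinite hierarchy of commuting deformations of these surfaces is constructed. It preserves the Willmore functional and contains the Davey–Stewartson deformations of surfaces in 4D spaces. In every other pseudo-Euclidean space of dimension at least five, a generic surface is shown to have no nontrivial deformation of this type. The higher integrals are proved to be conformally invariant in every dimension and signature, which settles a conjecture of Konopelchenko and Landolfi.

## 1. Introduction

A surface written in terms of solutions of a linear system can be moved by the soliton equations attached to that system. Konopelchenko [1] did this in $\mathbb R^3$, with the two-dimensional Dirac equation and the modified Veselov–Novikov hierarchy. The resulting deformations preserve the Willmore functional $W=\int\vec H^2\,dS$, which makes them relevant to conformal geometry and to the theory of strings and membranes.

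Konopelchenko and Landolfi [2] (see also [3]) passed to dimension four. Their Theorem 7.1 states that the Davey–Stewartson (DS) hierarchy deforms space-like and time-like surfaces in $\mathbb R^4$, $\mathbb R^{3,1}$ and $\mathbb R^{2,2}$ and preserves $W$. Their Conjecture 7.1 states that the higher integrals of the hierarchy are conformally invariant.

For tori in $\mathbb R^4$, Taimanov [4] proved that the second and third flows keep the surface closed. Grinevich and Taimanov [5], extending [6], proved the conformal invariance of the Floquet multipliers, and hence of the higher integrals; see also [7]. I know of no such result for indefinite metrics.

Less is known beyond dimension four. The formulae of [8] give only special surfaces. Spinor representations exist in every codimension [9], but come without deformations. Burstall, Pedit and Pinkall [10] defined a third-order flow in every codimension and left the construction of a hierarchy open.

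This paper determines all the spaces in which the mechanism of [1, 2] works. There are three results.

* Theorem 7.1 of [2] extends to all space-like and time-like surfaces in $\mathbb R^{5,1}$ and $\mathbb R^{3,3}$ (Theorem 4.1).
* It extends to no other space of dimension $n\ge5$, up to the sign of the metric (Theorem 7.1 below). In particular it fails in $\mathbb R^n$ for every $n\ge5$.
* Conjecture 7.1 of [2] holds for orientation-preserving transformations, in every dimension and signature (Theorem 5.1). In dimension four a reflection changes the sign of the even integrals.

As in [2], the flows are constructed as commuting evolution equations. Explicit solutions are given, but the Cauchy problem is not studied. The negative result concerns deformations in which the spinors evolve by linear differential operators, as they do in [1, 2].

Several tools are borrowed. Dressing operators and skew-adjoint reductions come from the theory of the multicomponent KP hierarchy [11]. Binary Darboux transformations are treated in [12], and their relation to conformal maps appears in [5, 6, 13]. The special role of spinors in dimensions 3, 4 and 6 is familiar from [14].

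Section 2 sets up the Weierstrass formulae in any dimension, and Section 3 specializes them to 6D spaces. The deformations are built in Section 4. Section 5 deals with conformal invariance, Section 6 with explicit solutions, and Section 7 with the remaining spaces. The facts needed about the matrix DS hierarchy are proved in the Appendix.

## 2. Generalized Weierstrass formulae in any dimension

Let $V$ be the complexification of a pseudo-Euclidean space of dimension $n\ge3$. Surfaces $X$ are smooth, have a nondegenerate metric, and are referred to null coordinates $\xi,\eta$. These are real for time-like surfaces. For surfaces with definite metric, called space-like, $\xi=z=x+iy$ and $\eta=\bar z$. We write $\partial=\partial_\xi$.

Fix a graded module $S^+\oplus S^-$ over the Clifford algebra, with $\gamma(v)^2=\langle v,v\rangle$ and $\dim S^\pm=2r$. Unless stated otherwise it is irreducible, so $r=1$ for $n=3,4$ and $r=2$ for $n=5,6$. Identify $v\in V$ with the matrix $\gamma(v):S^-\to S^+$. A nonzero null vector has rank $r$, and a non-null vector is invertible.

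Locally we can therefore factor $X_\xi=\tilde\varphi\varphi$ and $X_\eta=\tilde\psi\psi$, where $\varphi,\psi$ are $r\times2r$ matrices. The square matrices $\Phi=\binom{\varphi}{\psi}$ and $\tilde\Phi=(\tilde\varphi,\tilde\psi)$ are invertible, because $\tilde\Phi\Phi=X_\xi+X_\eta$ is. So we may write
$$\varphi_\eta=x_1\varphi+q\psi,\qquad \psi_\xi=p\varphi+x_2\psi .$$
The equation $G_\eta=-Gx_1$ has an invertible local solution. Replacing $\varphi,\tilde\varphi$ by $G\varphi,\tilde\varphi G^{-1}$ removes $x_1$, and $x_2$ is removed in the same way. Comparing the mixed derivatives of $X$, we obtain
$$\psi_\xi=p\varphi,\qquad \varphi_\eta=q\psi, \tag{2.1}$$
$$\tilde\psi_\xi=\tilde\varphi q,\qquad \tilde\varphi_\eta=\tilde\psi p, \tag{2.2}$$
$$dX=\tilde\varphi\varphi\,d\xi+\tilde\psi\psi\,d\eta . \tag{2.3}$$
Conversely, (2.1) and (2.2) make the form (2.3) closed. For $n=4$ these are the formulae of [2]. For larger $n$ the difficulty is that $X$ must stay in the subspace $V$ of the space of all matrices.

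## 3. The Weierstrass representation in $\mathbb R^{5,1}$ and $\mathbb R^{3,3}$

For $n=6$, $V$ is the space of antisymmetric $4\times4$ matrices, with $\langle X,X\rangle=-\operatorname{Pf}X$. Put $\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and call a $2\times2$ matrix $B$ a quaternion if $\bar B=\varepsilon^{-1}B\varepsilon$.

The condition $\bar X=J^TXJ$ defines $\mathbb R^{3,3}$ when $J=1$ and $\mathbb R^{5,1}$ when $J=\operatorname{diag}(\varepsilon,\varepsilon)$. In the second case
$$X=\begin{pmatrix}a\varepsilon&B\\-B^T&b\varepsilon\end{pmatrix},\qquad \langle X,X\rangle=\det B-ab, \tag{3.1}$$
with $a,b$ real and $B$ a quaternion.

**Theorem 3.1.** *Let $q=\varepsilon^{-1}p^T\varepsilon$, and let the $2\times4$ matrices $\varphi,\psi$ solve (2.1) with $\det\Phi\ne0$. Assume one of the following.*

1. *Space-like case: $\psi=\varepsilon\bar\varphi J^{-1}$, with $p^\dagger=p$ for $\mathbb R^{5,1}$ and $p^\dagger=-p$ for $\mathbb R^{3,3}$.*
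2. *Time-like case in $\mathbb R^{3,3}$: $p,\varphi,\psi$ are real.*
3. *Time-like case in $\mathbb R^{5,1}$: $p$ and the $2\times2$ blocks of $\varphi,\psi$ are quaternions.*

*Then*
$$X=\int\varphi^T\varepsilon\varphi\,d\xi+\psi^T\varepsilon\psi\,d\eta \tag{3.2}$$
*is a surface in the corresponding space, with*
$$ds^2=-\det\Phi\,d\xi\,d\eta,\qquad \vec H^2=\frac{4\det p}{\det\Phi}.$$
*Up to the sign of $\det\Phi$, $W=4\int\det p\,dx\,dy$ in case 1 and $W=2\int\det p\,d\xi\,d\eta$ in cases 2 and 3. Every surface in these spaces is locally of this form.*

*Proof.* The matrices $\tilde\varphi=\varphi^T\varepsilon$ and $\tilde\psi=\psi^T\varepsilon$ solve (2.2), and each of the three conditions makes $dX$ real. We have
$$dX=\Phi^T\begin{pmatrix}\varepsilon\,d\xi&0\\0&\varepsilon\,d\eta\end{pmatrix}\Phi,\qquad X_{\xi\eta}=\Phi^T\begin{pmatrix}0&\varepsilon q\\q^T\varepsilon&0\end{pmatrix}\Phi .$$
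Taking Pfaffians gives the metric and $\vec H^2$, since $\vec H=X_{\xi\eta}/g_{\xi\eta}$.

For the converse, a null vector is a decomposable bivector, so $X_\xi=\varphi^T\varepsilon\varphi$ and $X_\eta=\psi^T\varepsilon\psi$. In case 2 the factors can be taken real. In case 3, choose the signs of $\xi,\eta$ so that $a,b\ge0$ in (3.1) for both derivatives. If, say, $a>0$, then $(\sqrt a,\ \varepsilon^{-1}B/\sqrt a)$ is a quaternionic factor.

Equality of the mixed derivatives gives $\operatorname{tr}x_1=\operatorname{tr}x_2=0$ and $q=\varepsilon^{-1}p^T\varepsilon$. So the gauge $G$ of Section 2 can be taken in $SL_2$, real in case 2 and quaternionic in case 3. In case 1, normalize $\varphi$ first and set $\psi=\varepsilon\bar\varphi J^{-1}$. Conjugating $\varphi_\eta=q\psi$ then gives $\psi_\xi=p\varphi$ with $p=-J^2p^\dagger$, where $J^2=\pm1$. ∎

Over $\mathbb C$, every nondegenerate four-dimensional subspace of $V$ is equivalent to $a=b=0$. If $p$ is diagonal and $\varphi,\psi$ are block diagonal, (3.2) lies in this subspace and reduces to the representation of [2].

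## 4. Integrable deformations

Following [2], consider variations
$$\delta\varphi=A\varphi+C\psi,\qquad \delta\psi=B\varphi+D\psi,\qquad\text{briefly }\ \delta\Phi=\mathbf A\Phi, \tag{4.1}$$
where $A,B,C,D$ are differential operators with smooth matrix coefficients. Using (2.1), we always reduce them so that $A,B$ contain only $\partial_\xi$ and $C,D$ only $\partial_\eta$. We call $\mathbf A$ *compatible* if, for some $\delta p,\delta q$, (4.1) satisfies the linearization of (2.1) identically in the derivatives of a solution.

**Definition.** A *DS deformation* of a surface is a real vector field $\delta X$ along it with the following property. To first order in $t$, the surface $X+t\,\delta X$ has null coordinates $\xi,\eta$ and is given by (2.3) with spinors $\Phi+t\mathbf A\Phi$, for some compatible $\mathbf A$. Its *order* is the larger of the orders of $A$ and $D$.

Nothing is assumed about how the coefficients of $\mathbf A$ depend on the surface.

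A *dressing* is a pair of formal operators $K=1+\sum_{j\geq1} w_j\partial^{-j}$ and $\hat K=1+\sum_{j\geq1}\hat w_j\partial_\eta^{-j}$ such that
$$K_\eta=q\partial^{-1}pK,\qquad \hat K_\xi=p\partial_\eta^{-1}q\hat K . \tag{4.2}$$
Equivalently, (2.1) has the formal solutions
$$\Psi_1=\binom{K}{\partial^{-1}pK}e^{\lambda\xi},\qquad \Psi_2=\binom{\partial_\eta^{-1}q\hat K}{\hat K}e^{\lambda\eta}.$$

For a constant matrix $s$ and $k\ge1$, the flow $\delta_{s,k}$ is defined by
$$A=(Ks\partial^kK^{-1})_+,\quad D=0,\qquad \delta\Psi_1=\mathbf A\Psi_1-\lambda^k\Psi_1s,\quad \delta\Psi_2=\mathbf A\Psi_2 . \tag{4.3}$$
Here $+$ denotes the differential part. The variations of $p,q,\tilde\Phi$ are given in the Appendix. The velocity of the surface is
$$\delta X=\{\tilde\varphi,\varphi\}_A, \tag{4.4}$$
where, for $A=\sum A_j\partial^j$,
$$\{y,x\}_A=\operatorname{res}(\partial^{-1}yAx\partial^{-1})=\sum_{j}\sum_{i<j}(-\partial)^i(yA_j)\,\partial^{j-1-i}x .$$
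Exchanging $\xi\leftrightarrow\eta$, $\varphi\leftrightarrow\psi$, $p\leftrightarrow q$ defines the flows $\hat\delta_{\hat s,k}$.

Write $Ke^{\lambda\xi}=we^{\lambda\xi}$ and define densities $h_k$ by
$$\sum_{k\ge1}h_k\lambda^{-k}=\partial_\eta\log\det w . \tag{4.5}$$
A second series comes from $\hat K$, and all that follows applies to it too.

We call an expression *local* if the dressing enters it only through the coefficients of $w_\xi w^{-1}$ and of $\mathbf A$, that is, through the auxiliary potentials of the DS equations. The function $\log\det w$ is not local, but the $h_k$ are. Indeed, (4.5) equals $\operatorname{tr}(qy)$, where $y$ is found recursively from $y_\xi+y(\lambda+w_\xi w^{-1})=p$. In particular,
$$h_1=\operatorname{tr}qp,\qquad h_k=\operatorname{tr}q(-\partial)^{k-1}p+\text{higher-degree terms}.$$
For $r=1$ these are the usual conserved densities of the DS hierarchy.

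For $r=2$ put $P^*=\varepsilon^{-1}P^t\varepsilon$, where $t$ is the formal transpose. The reduction of Section 3 is $q=p^*$.

**Theorem 4.1.** *Every space-like or time-like surface in $\mathbb R^{5,1}$ or $\mathbb R^{3,3}$ has locally a dressing with $K^*K=\hat K^*\hat K=1$. Take $s=1$ for odd $k$ and a fixed traceless matrix $s$ for even $k$, and likewise for $\hat s$.*

*The flows $\delta_{s,k},\hat\delta_{\hat s,k}$ commute and preserve all these reductions. Their real forms are DS deformations of every order. Under each of them, the Willmore density and all the $h_j$ change by total derivatives of local expressions. On surfaces in four-dimensional subspaces they contain the DS hierarchy of [2].*

*Proof.* **The dressing.** The operator $u=q\partial^{-1}p$ is skew, $u^*=-u$. Suppose $\partial_\eta-u$ is given with $u$ skew and with leading term $u_j\partial^{-j}$. Solve $x_{0,\eta}=u_j$, on a rectangle or a disc, and let $x$ be the skew part of $x_0\partial^{-j}$. Then
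$$e^{-x}(\partial_\eta-u)e^x=\partial_\eta-u',$$
with $u'$ skew and of lower order. The formal product of these exponentials is the required $K$. The same construction gives $\hat K$.

**The reduction.** Commutativity is Lemma A.4. Our choice of $s$ makes $s\partial^k$ skew. Hence $A$ and $\delta K\,K^{-1}=-(Ks\partial^kK^{-1})_-$ are skew. Since $\{y,x\}_A^T=-\{x^T,y^T\}_{A^t}$, formulae (A.2) and (A.3) preserve
$$q=p^*,\qquad\tilde\varphi=\varphi^T\varepsilon,\qquad\tilde\psi=\psi^T\varepsilon,\qquad X^T=-X .$$

It remains to show that $T=\delta\hat K\,\hat K^{-1}$ is skew. For this we work without the reduction. By (4.3), the coefficients of $T$ are differential polynomials in $p,q,w_j$ that vanish at $p=q=0$. With $U=p\partial_\eta^{-1}q$, equation (4.2) gives
$$\delta U=T_\xi+[T,U].$$
There is only one such $T$. Indeed, the leading coefficient of the difference of two solutions is killed by $\partial_\xi$. The derivatives of $p,q$ and the $\xi$-derivatives of the $w_j$ are free variables, so this coefficient is constant, and hence zero.

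The substitution $\tau:(p,q,K)\mapsto(q^*,p^*,(K^*)^{-1})$ preserves the equation for $K$, commutes with $\delta$, and sends $U$ to $-U^*$. So $-(\tau T)^*$ is another solution, and it must equal $T$. On reduced data $\tau$ is the identity, so $T^*=-T$.

**Reality.** In cases 2 and 3 of Theorem 3.1, take $K,\hat K,s,\hat s$ real or quaternionic. Then each flow is real. In case 1, take $\hat K=\varepsilon\bar K\varepsilon^{-1}$ and $\hat s=\varepsilon\bar s\varepsilon^{-1}$. The conjugation that defines the real structure exchanges the two series of flows. So $\kappa\delta_{s,k}+\bar\kappa\hat\delta_{\hat s,k}$ is real for every $\kappa\in\mathbb C$.

**Conservation laws.** By (4.5), the variation of $\sum h_j\lambda^{-j}$ is $\partial_\eta\operatorname{tr}(\delta w\,w^{-1})$, and this trace is local by (4.3). The Willmore density is proportional to $\det p=h_1/2$.

**Dimension four.** Take $p$ diagonal, $K=\operatorname{diag}(K_0,(K_0^t)^{-1})$, and $s=\operatorname{diag}(1,-1)$ for even $k$. Then $A=\operatorname{diag}(A',-A'^{\,t})$ with $A'=(K_0\partial^kK_0^{-1})_+$. This is the pair of evolutions used in [2]. ∎

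For example, the flow $\delta_{1,3}$ is
$$\delta q=q_{\xi\xi\xi}+3uq_\xi+\tfrac32u_\xi q+vq,\qquad u_\eta=-(\det p)_\xi,\qquad v_\eta=\tfrac32(qp_\xi-q_\xi p)_\xi,$$
$$\delta X=X_{\xi\xi\xi}-3\varphi_\xi^T\varepsilon\varphi_\xi+3uX_\xi ,$$
where $u$ is scalar and $v$ is traceless. This is a matrix form of the modified Veselov–Novikov equation.

**Tori.** Let $X$ be doubly periodic, with $r$ arbitrary. Suppose that a shift by a period $\ell$ multiplies $\varphi$ and $\psi$ on the left by constant matrices $\rho_\ell$ and $\hat\rho_\ell$. Call the dressing *Bloch* if the shift sends $K$ to $\rho_\ell K\mu_\ell$, where the multiplier $\mu_\ell$ has constant coefficients, and similarly for $\hat K$.

If $s$ commutes with the multipliers, as $s=1$ always does, the velocity (4.4) is periodic. So the torus stays closed. The function $\operatorname{tr}(\delta w\,w^{-1})$ is periodic too, so all the functionals
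$$I_k=\iint h_k\,d\xi\,d\eta$$
are conserved.

A space-like torus has a Bloch dressing whenever the $\rho_\ell,\hat\rho_\ell$ are scalar multiples of diagonal unitary matrices. This is automatic for $r=1$. To see it, repeat the construction of $K$, solving $x_{0,\eta}=u_j$ by Fourier series up to the constant mode. This gives
$$K_0^{-1}(\partial_\eta-q\partial^{-1}p)K_0=\partial_\eta-\theta,$$
where $K_0$ is periodic up to conjugation by $\rho_\ell$, and $\theta$ has constant coefficients commuting with $\rho_\ell$. Then $K=K_0e^{\theta\eta}$ is Bloch.

## 5. Conformal invariance of the higher integrals

In this section the dimension and the signature are arbitrary. An orientation-preserving conformal map has the Vahlen form [15]
$$X'=(aX+b)(cX+d)^{-1}, \tag{5.1}$$
where the constant block matrix $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ is invertible. The matrix $cX+d$ is invertible wherever the image is finite. Put $\Gamma=(cX+d)^{-1}c$ and
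$$\Phi'=\Phi(cX+d)^{-1},\quad \tilde\Phi'=(a-X'c)\tilde\Phi,\quad p'=p-\psi\Gamma\tilde\varphi,\quad q'=q-\varphi\Gamma\tilde\psi . \tag{5.2}$$

Let $(f,g)$ be a solution of (2.1), and let $d\omega=\tilde\varphi f\,d\xi+\tilde\psi g\,d\eta$. Set
$$f'=f-\varphi\Gamma\omega,\qquad g'=g-\psi\Gamma\omega,\qquad \omega'=(a-X'c)\omega . \tag{5.3}$$
We have $d\Gamma=-\Gamma\,dX\,\Gamma$ and $dX'=(a-X'c)\,dX\,(cX+d)^{-1}$. With these, differentiation shows that the primed quantities satisfy the same equations as the unprimed ones.

For $\Psi_1$ and $\Psi_2$ there is a unique $\omega$ that is a formal series times the exponential. So (5.3) also transforms the dressing:
$$K'=(1-\varphi\Gamma\partial^{-1}\tilde\varphi)K,\qquad \hat K'=(1-\psi\Gamma\partial_\eta^{-1}\tilde\psi)\hat K .$$
The inverse of the first factor is $1+\varphi\partial^{-1}\Gamma\tilde\varphi$. In the 6D case the block matrix lies in $SO(8,\mathbb C)$, so $\Gamma^T=-\Gamma$ and $a-X'c=((cX+d)^T)^{-1}$. Hence the reductions of Theorem 4.1 are preserved.

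**Theorem 5.1.** *The following hold for every orientation-preserving conformal map that is regular on the surface.*

1. *The transformation (5.1)–(5.3) commutes with all flows of the hierarchy.*
2. *There are pointwise invariant densities $h_k^0$ such that $h_k^0-h_k$ is the $\eta$-derivative of a local expression.*
3. *For a torus with a Bloch dressing, the multipliers and all the integrals $I_k$ are invariant.*

*Proof.* 1. Let $\delta=\delta_{s,k}$ act by $\delta(f,g)=\mathbf A(f,g)$ and $\delta\omega=\{\tilde\varphi,f\}_A$. Vary (5.3), substitute $f=f'+\varphi\Gamma\omega$ and $g=g'+\psi\Gamma\omega$, and eliminate the derivatives of $\omega$. This gives
$$\delta(f',g')=\mathbf A'(f',g')+Z\omega,\qquad \delta\omega'=Q(f',g')+Z'\omega,$$
with differential operators $\mathbf A',Q$ and matrices $Z,Z'$.

For constant vectors $v,v'$, the triple $(f,g,\omega)=(\varphi v,\psi v,Xv+v')$ obeys the same rules. Its image is
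$$(f',g')=\Phi'(dv-cv'),\qquad \omega'=X'(dv-cv')+av'-bv .$$
If $dv=cv'$, then $f'=g'=0$ and $\omega'$ is constant, while $\omega$ takes all values at a given point. Therefore $Z=Z'=0$. Taking $av'=bv$ instead gives $\delta\Phi'=\mathbf A'\Phi'$ and $\delta X'=Q(\Phi')$.

The operator $\mathbf A'$ is compatible, because (5.3) can be inverted. For the formal solutions we get
$$\delta\Psi_1'=\mathbf A'\Psi'_1-\lambda^k\Psi_1's,\qquad \delta\Psi_2'=\mathbf A'\Psi_2' .$$
Their behaviour at large $\lambda$ forces $A'=(K's\partial^kK'^{-1})_+$ and $D'=0$.

Finally, by Lemma A.2, the differential of $Q(f',g')-\{\tilde\varphi',f'\}_{A'}$ contains no derivatives of $f',g'$. By Lemma A.3 this expression vanishes. So $X'$ and $\tilde\Phi'$ also evolve by the hierarchy.

2. Take $(f,g)=\Psi_1$ and decompose $\omega=\tilde\varphi\alpha+\tilde\psi\beta$. By (5.2) and (5.3), $\omega$ and $\tilde\Phi$ are multiplied by the same invertible matrix. Hence $\alpha'=\alpha$. Since $\lambda\alpha e^{-\lambda\xi}=1+O(\lambda^{-1})$, we can define invariant densities by
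$$\sum h^0_k\lambda^{-k}=\partial_\eta\log\det(\lambda\alpha e^{-\lambda\xi}).$$
This differs from (4.5) by $\partial_\eta\log\det(\lambda\alpha f^{-1})$. The series $y=\omega f^{-1}$ is local, because $y_\xi+y(\lambda+w_\xi w^{-1})=\tilde\varphi$. So $\alpha f^{-1}$ is local.

3. The formula for $K'$ shows that it is Bloch with the same multipliers. A period shift conjugates $\alpha f^{-1}$ by $\rho_\ell$. Thus $I_k=\iint h_k^0\,d\xi\,d\eta$, which is invariant. ∎

For $n=4$ this proves Conjecture 7.1 of [2] for all five types of surfaces considered there. The local statement 2 is needed because $\mathbb R^{3,1}$ has no closed time-like surfaces and $\mathbb R^{2,2}$ has no closed space-like ones.

The reflection $X\mapsto X^T$ in dimension four exchanges (2.1) and (2.2). It replaces $K$ by $(K^t)^{-1}$ and $\mu_\ell(\lambda)$ by $\mu_\ell(-\lambda)^{-1}$. So it multiplies $I_k$ by $(-1)^{k-1}$.

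## 6. Explicit deformations of surfaces

Part 1 of Theorem 5.1 does not use the number of columns of $\Phi$, so it also produces solutions. Start from $p=q=0$ and $K=\hat K=1$. Take polynomial $2\times4M$ matrices $F(\xi)$ and $G(\eta)$ that obey one of the conditions of Theorem 3.1, with $J$ enlarged block-diagonally. Let them evolve by
$$\delta_{s,k}F=s\partial_\xi^kF,\qquad \hat\delta_{\hat s,k}G=\hat s\partial_\eta^kG,\qquad \delta_{s,k}G=\hat\delta_{\hat s,k}F=0 .$$

Let $Y$ be an antisymmetric primitive of $F^T\varepsilon F\,d\xi+G^T\varepsilon G\,d\eta$. Choose it real in the sense of $J$ and invertible at the origin, and let it evolve by (4.4). Then $Y$ is polynomial in $\xi,\eta$ and the times.

Now apply the map $Y\mapsto Y^{-1}$. The upper left $4\times4$ block of $Y^{-1}$ is a rational solution of the whole hierarchy of Theorem 4.1. Its potential is $p=-GY^{-1}F^T\varepsilon$, and its spinors are the first four columns of $FY^{-1}$ and $GY^{-1}$. It is a surface wherever these spinors have nonzero determinant.

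## 7. Surfaces in the remaining spaces

Write a surface locally as the graph of a function $u$ of two coordinates. For each $k$ we shall find a nonzero polynomial $\Delta_k$ in finitely many derivatives of $u$. A surface is called *generic* if each $\Delta_k$ is nonzero on a dense subset of it. By Thom's transversality theorem, such surfaces form a residual set.

**Theorem 7.1.** *Let $n=5$, or $n\ge7$, or let $n=6$ and the metric have an even number of negative squares. Then every DS deformation of a connected open piece of a generic surface has order at most one. It is the sum of a tangent field, an infinitesimal homothety and a translation.*

Together with Theorem 4.1 this gives the classification.

**Corollary 7.2.** *For $n\ge5$, generic surfaces have local DS deformations of order at least two if and only if the space is $\mathbb R^{5,1}$ or $\mathbb R^{3,3}$, up to the sign of the metric.*

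The rest of this section proves Theorem 7.1.

### The algebraic obstruction

Let $e_1,e_2$ be null tangent vectors along the $\xi$- and $\eta$-directions, with $\langle e_1,e_2\rangle=1$. Let $N$ be the complexified normal space, of dimension $m=n-2\geq3$. Then $S^-=E_1\oplus E_2$, where
$$E_1=\ker\gamma(e_2)=\ker\psi,\qquad E_2=\ker\gamma(e_1)=\ker\varphi .$$
The projection onto $E_1$ is $\Pi=\frac12\gamma(e_2)\gamma(e_1)$. For $\nu\in N$ put $\sigma(\nu)=\frac12\gamma(e_2)\gamma(\nu):E_2\to E_1$.

We may assume that $\mathfrak{so}(N)$ acts faithfully on $E_1$. For $m\ne4$ this holds because $\mathfrak{so}(N)$ is simple. For $n=6$ with an even number of negative squares, the real volume element has square $-1$, so complex conjugation exchanges the two chiralities. A real DS deformation for one module is then also one for the conjugate module. We pass to their direct sum, on which both simple ideals of $\mathfrak{so}(4)$ act nontrivially on $E_1$.

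**Lemma 7.3.** *If $a\in\operatorname{End}E_1$ and $a\sigma(N)\subset\sigma(N)$, then $a$ is scalar.*

*Proof.* Let $\mathcal A$ be the space of such $a$, and let $e\in N$ be a unit vector. Since $\sigma(t)\sigma(e)^{-1}=\gamma(t)\gamma(e)$, we have $\mathcal A\subset\gamma(N)\gamma(e)$. So $\dim\mathcal A\le m$.

Suppose $\mathcal A$ contains a non-scalar element. Then it contains a bivector $t\wedge e\neq0$. As $\mathcal A$ is $\operatorname{Spin}(N)$-invariant, it contains the ideal generated by this bivector. That ideal is all of $\mathfrak{so}(N)$, also for $m=4$, since the plane of $t\wedge e$ is not totally null. Hence $1+m(m-1)/2\le m$, which is false. ∎

This lemma fails for a single half-spinor module when $n=6$, which is why $\mathbb R^{5,1}$ and $\mathbb R^{3,3}$ are exceptional.

### The equations in invariant form

Let $\nabla$ be induced by the Levi-Civita and normal connections, and let $b_{ij}$ be the components of the second fundamental form. By the Gauss and Ricci equations, the curvature $R=[\nabla_2,\nabla_1]$ has a tangential part proportional to $\langle b_{11},b_{22}\rangle-\langle b_{12},b_{12}\rangle$ and a normal part $R^\perp$ proportional to $b_{11}\wedge b_{22}$. The *order* of a quantity is the highest order of the derivatives of $u$ in it. Thus $b_{ij}$ and $R$ have order 2.

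The matrices $\varphi,\psi$ identify $E_1,E_2$ with $\mathbb C^r$. Under this identification (2.1) becomes
$$\nabla_2f=qg,\qquad \nabla_1g=pf,$$
with $p,q$ linear in $b_{12}$. The columns of $\Phi$ become $f=\Pi\chi$, $g=\chi-f$ with $\chi\in S^-$ constant. Differentiating $\Pi$ shows that these particular solutions also satisfy $\nabla_1f=\sigma(b_{11})g$. By induction,
$$\nabla_1^lf=\Theta_lg+\Theta_l'f,\qquad \Theta_l=\sigma(\nabla_1^{l-1}b_{11})+\text{terms of order}\le l . \tag{7.1}$$

From now on write $A=\sum_{l\le k}A_l\nabla_1^l$ and $D=\sum D_l\nabla_2^l$. By the proof of Lemma A.1, compatibility says that $\nabla_1(Bf)-pAf$ is a multiple of $f$ and that $\nabla_2(Af)-qBf$ is a multiple of $g$. Eliminating $B$ and commuting derivatives gives
$$\nabla_2A_j=\sum_{l>j}\ \sum_{i<l-j}L_{jli}\,\nabla_1^iA_l , \tag{7.2}$$
where the linear map $L_{jli}$ has order at most $l-j-i+1$. The first two of these equations are
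$$\nabla_2A_k=0,\qquad \nabla_2A_{k-1}=[qp,A_k]-A_k(kR^\perp+\text{scalar}). \tag{7.3}$$
Differentiating (7.2) gives the following property.

> **(T)** $\nabla_2\nabla_1^iA_j$ is a combination of the $\nabla_1^{i'}A_l$ with $l\ge j$ and $d=(i-j)-(i'-l)\ge1$. The coefficient of such a term has order at most $d+1$.

The coefficients $D_l$ satisfy the mirror statements.

We now express the fact that the deformed surface stays in $V$. Since $\xi$ remains null, $\delta X_\xi$ is a multiple of $e_1$ plus a normal vector $\nu$. Varying the identity $\ker\varphi=\ker\gamma(X_\xi)$ gives
$$\varphi^{-1}\delta\varphi\,|_{E_2}=\sigma(\nu)/\langle X_\xi,e_2\rangle . \tag{7.4}$$
By (4.1), (7.1) and the formula for $C$ in (A.1), this implies
$$\sum_{l\ge1}A_l\Theta_l+\Xi\in\sigma(N), \tag{7.5}$$
where $\Xi$ is a linear combination of the $\nabla_2^iD_l$.

### Counting derivatives

Treat the derivatives of $u$ as independent variables. Let $\mathbb F$ be the field of algebraic functions of them, and $\mathbb F_j$ the subfield of functions of order at most $j$. Choose an adapted frame and its spin lift with entries in $\mathbb F_1$. Then $e_1,e_2$ are derivations of $\mathbb F$, the connection matrices lie in $\mathbb F_2$, and $\sigma$ is constant in the frame. We use two elementary facts.

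**(a)** *Let $j\geq1$. If a finite family $w\subset\mathbb F$ satisfies $e_2w=P(w)$, where $P$ is polynomial with coefficients in $\mathbb F_{j+1}$, then $w\subset\mathbb F_j$.*

Indeed, $e_2$ raises any order $j'\ge2$ by exactly one, because it multiplies the top-order symbol by a nonzero linear form. An element of maximal order $j'>j$ would contradict the equation.

**(b)** *For $j\ge2$ and $\nu\in N$ there is a derivation $Y_{j,\nu}$ of $\mathbb F_j$ that kills $\mathbb F_{j-1}$ and $e_2\mathbb F_{j-1}$. It sends $\nabla_1^{j-2}b_{11}$ to $\nu$ and kills the other components of $\nabla^{j-2}b$.*

This derivation varies the $j$-jet of $u$ by $\ell^j/j!$ times the vertical vector with normal part $\nu$. Here $\ell$ is the linear form with $\ell(e_1)=1$ and $\ell(e_2)=0$.

By a *module* we mean an $\mathbb F$-vector space with a compatible action of the total derivatives. Call an element *finite* if it lies in a finite-dimensional $e_1$-stable subspace. If $\mathcal U$ is such a subspace, so is $\mathcal U+e_2\mathcal U$. Hence the finite elements form a submodule. By the mirror of (T), the components of $\Xi$ are finite.

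**Lemma 7.4.** *Let $y$ be a tensor whose components are finite elements of a module. If $\nabla_2y=0$, then $y$ is annihilated by the structure algebra $\mathfrak{so}(2)\oplus\mathfrak{so}(N)$.*

*Proof.* Put $y_j=\nabla_1^jy$. Commuting derivatives gives
$$\nabla_2y_j=\sum_{i=1}^jR_{ji}\,y_{j-i},$$
where $R_{ji}$ has order at most $i+1$ and $R_{jj}=\nabla_1^{j-1}R$. So the components of all the $y_j$ span a finite-dimensional $e_2$-stable space.

Fix a basis of this space. Choose $j_0\ge2$ such that $\mathbb F_{j_0}$ contains the coordinates of $y$ and the matrix of $e_2$. By (a) and induction, the coordinates of $y_1,\dots,y_{j_0}$ also lie in $\mathbb F_{j_0}$.

Apply $Y_{j_0+1,\nu}$ to the equation for $y_{j_0}$, written in coordinates. By (b), only $(Y_{j_0+1,\nu}\nabla_1^{j_0-1}R)\,y$ survives. So $y$ is killed by the elements with tangential part $\langle\nu,b_{22}\rangle$ and normal part $\nu\wedge b_{22}$, up to fixed nonzero factors. Since $\langle b_{22},b_{22}\rangle\ne0$ in $\mathbb F$, these elements generate the whole algebra. ∎

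**Lemma 7.5.** *Let $k\ge1$. Suppose $A_0,\dots,A_k$ have components in a module and satisfy (7.2) and (7.5), with $\Xi$ finite. Then $A_k$ is scalar.*

*Proof.* First divide by the finite elements, so that $\Xi=0$. Let $y$ be the column of components of the $\nabla_1^iA_l$ with $i<l\le k$. By (T), $e_2y=My$ with $M$ over $\mathbb F_{k+1}$.

The space of rows $\rho$ with $\rho y=0$ is stable under $\rho\mapsto e_2\rho+\rho M$. So the entries of its reduced echelon basis satisfy a Riccati system with coefficients in $\mathbb F_{k+1}$. By (a), they lie in $\mathbb F_k$. It follows that $Y_{k+1,\nu}$, applied to the coefficients of a relation over $\mathbb F_{k+1}$, gives another relation.

Applying it to (7.5) and using (7.1), we get $A_k\sigma(\nu)\in\sigma(N)$ for all $\nu$. By Lemma 7.3, $A_k$ is scalar in the quotient.

In the original module, the traceless part of $A_k$ is therefore finite, and it is killed by $\nabla_2$. It carries $k$ tangent indices, so $\mathfrak{so}(2)$ acts on it with nonzero weight. By Lemma 7.4 it vanishes. ∎

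### Proof of Theorem 7.1

Let $\mathcal M$ be the module generated by the components of the $A_l,D_l$ with $l\le k$, subject to (7.2), (7.5) and their mirror images. Let $k\ge2$. By Lemma 7.5, $A_k=\alpha$ is scalar. Suppose that $\alpha\ne0$.

Since $\nabla_2\alpha=0$, each $\nabla_2\nabla_1^i\alpha$ is a combination of lower $\nabla_1$-derivatives of $\alpha$. So the submodule $\mathcal N$ generated by $\alpha$ is spanned by the $\nabla_1^i\alpha$.

In $\mathcal M/\mathcal N$, Lemma 7.5 applies with $k-1$ in place of $k$. Hence $A_{k-1}$ is scalar modulo $\mathcal N$. Let $\beta$ be the image of $A_{k-1}$ under an equivariant projection $\operatorname{End}E_1\to\mathfrak{so}(N)$. Its components lie in $\mathcal N$, and (7.3) gives
$$\nabla_2\beta=-k\alpha R^\perp\neq0 .$$

Write $\beta=\sum_{i\le l}c_i\nabla_1^i\alpha$, where $\alpha,\dots,\nabla_1^l\alpha$ are linearly independent over $\mathbb F$ and $c_l\ne0$. Compare the coefficients of $\nabla_1^l\alpha$ in the last equation.

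* If $l\ge1$, then $\nabla_2c_l=0$. Lemma 7.4, for the module $\mathbb F$, shows that $c_l$ is central in $\mathfrak{so}(N)$. So $c_l=0$.
* If $l=0$, then $\nabla_2c_0=-kR^\perp$. By (a), $c_0$ has order at most 1. Applying $Y_{2,\nu}$ gives $\nu\wedge b_{22}=0$ for all $\nu$.

Both cases are impossible, so $A_k=0$. Repeating the argument shows that, in $\mathcal M$, $A_l=0$ for $l\ge2$ and $A_1$ is scalar. The same holds for $D$.

These conclusions express the coefficients in question as linear differential combinations of the defining equations of $\mathcal M$. Only finitely many elements of $\mathbb F$ occur in these combinations. They are all regular off the zero set of some nonzero polynomial $\Delta_k$, which we also choose so that $\vec H\ne0$ off this set. The conclusions thus hold for an actual deformation wherever $\Delta_k\ne0$, and on a generic surface everywhere by continuity.

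In the original coordinates, (A.1) now gives scalars $A_1,D_1$ with $A_{1,\eta}=D_{1,\xi}=0$, and
$$\delta\varphi=A_1\varphi_\xi+D_1\varphi_\eta+A_0\varphi,$$
and similarly for $\psi$. Put $Z=\delta X-A_1X_\xi-D_1X_\eta$. By (7.4), $Z_\xi=\kappa X_\xi$ and $Z_\eta=\kappa'X_\eta$ for some functions $\kappa,\kappa'$. Cross-differentiation gives
$$\kappa_\eta X_\xi-\kappa'_\xi X_\eta+(\kappa-\kappa')X_{\xi\eta}=0 .$$
The vector $X_{\xi\eta}$ is normal and nonzero on a dense set. So $\kappa=\kappa'$ is constant, and $Z=\kappa X+\text{const}$. ∎

## Appendix. Matrix DS hierarchy

For $A=\sum A_j\partial^j$ put $(y)A=\sum(-\partial)^j(yA_j)$, and similarly for $D$. Then
$$\partial\{y,x\}_A=y\,A(x)-((y)A)\,x .$$

**Lemma A.1.** *The operator (4.1) is compatible if and only if*
$$A_\eta=[q\partial^{-1}p,A]_+,\quad B=(\partial^{-1}pA)_+,\quad D_\xi=[p\partial_\eta^{-1}q,D]_+,\quad C=(\partial_\eta^{-1}qD)_+ . \tag{A.1}$$
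*In that case*
$$\delta p=D(p)-(p)A,\qquad \delta q=A(q)-(q)D . \tag{A.2}$$

*Proof.* Modulo (2.1), the quantities $\partial_\xi^j\varphi$ and $\partial_\eta^j\psi$ are independent, and $A(q\psi)=A(q)\psi+(Aq\partial^{-1}p)_+\varphi$. So the linearization of $\varphi_\eta=q\psi$ splits into
$$A_\eta+(Aq\partial^{-1}p)_+=qB,\qquad \partial_\eta\circ C+A(q)=qD+\delta q .$$
The other equation gives the mirror images of these, in particular $\partial\circ B+D(p)=pA+\delta p$. Solving for $B,C,\delta p,\delta q$ gives the claim. ∎

The contributions of $A$ and $D$ simply add, so from now on we take $D=0$. Then $\delta\psi=\{p,\varphi\}_A$.

**Lemma A.2.** *Equations (2.2) and (2.3) are preserved by*
$$\delta\tilde\varphi=-(\tilde\varphi)A,\qquad \delta\tilde\psi=\{\tilde\varphi,q\}_A,\qquad \delta X=\{\tilde\varphi,\varphi\}_A . \tag{A.3}$$

*Proof.* Transposition turns (2.2) into (2.1) with potentials $(q^T,p^T)$, and $-A^t$ satisfies the corresponding equation (A.1). This proves the claim for (2.2).

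The $\xi$-component of (2.3) follows from the formula for $\partial\{y,x\}_A$. For the $\eta$-component, differentiate $\operatorname{res}(\partial^{-1}\tilde\varphi A\varphi\partial^{-1})$. We may replace $A_\eta$ by $[q\partial^{-1}p,A]$, since terms of negative order do not contribute. Then use
$$\partial^{-1}\tilde\varphi q\partial^{-1}=\tilde\psi\partial^{-1}-\partial^{-1}\tilde\psi,\qquad \partial^{-1}p\varphi\partial^{-1}=\psi\partial^{-1}-\partial^{-1}\psi .$$
Four terms cancel, leaving $\tilde\psi\{p,\varphi\}_A+\{\tilde\varphi,q\}_A\psi=\delta(\tilde\psi\psi)$. ∎

**Lemma A.3.** *Let $Q$ be a linear differential expression in a solution of (2.1). If $Q_\xi$ and $Q_\eta$ contain no derivatives of the solution, then $Q=0$.*

*Proof.* The coefficient of the highest derivative $\partial_\xi^j\varphi$ in $Q$, with $j\geq0$, is the coefficient of $\partial_\xi^{j+1}\varphi$ in $Q_\xi$. So it vanishes. The same argument applies to $\psi$. ∎

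**Lemma A.4.** *The flows (4.3) preserve (2.1)–(2.3) and (4.2). Two flows from different series commute. Two flows from the same series commute if their constant matrices do.*

*Proof.* By (4.2), $M=Ks\partial^kK^{-1}$ satisfies $M_\eta=[q\partial^{-1}p,M]$. So $A=M_+$ satisfies (A.1), and Lemmas A.1 and A.2 apply.

The right-hand sides in (4.3) solve the linearized system. The first component of $\delta\Psi_1$ is $-M_-Ke^{\lambda\xi}=O(\lambda^{-1})e^{\lambda\xi}$. The second component of $\delta\Psi_2$ is $O(\lambda^{-1})e^{\lambda\eta}$, because $B$ contains only $\partial_\xi$. Hence (4.3) defines variations of $K$ and $\hat K$ that preserve (4.2).

The commutator of two such flows acts on $\Phi,\Psi_1,\Psi_2$ by one compatible differential operator, since the terms with constant matrices cancel. The two estimates just stated hold for the commutator as well. They force its parts $A$ and $D$ to vanish. By Lemma A.1, the commutator then kills $p,q,\Phi,K,\hat K$.

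Its value on $X$ is a linear differential expression in $\Phi$, and by (2.3) the differential of this expression contains no derivatives of $\Phi$. By Lemma A.3, the commutator kills $X$, and hence also $\tilde\Phi$. ∎
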